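\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}

\title{\Large\bf Self-dual Einstein-like 4-manifolds:\\ rigidity, twistor description and compact examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every self-dual $4$-manifold with Killing Ricci tensor is shown to be Einstein or locally symmetric. The self-dual metrics with conformal Killing Ricci tensor are identified with twisted holomorphic quadratic forms on the twistor space. Forms of rank one give the Einstein metrics, and the case of rank two is solved explicitly. Under the strict Hitchin--Thorpe inequality, the compact conformal classes containing a non-Einstein metric of this kind are exactly those of the round sphere, of the Fubini--Study metric and of Poon's metrics on $\CP^2\#\CP^2$.
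\\[4mm]
{\bf Running title:} Self-dual Einstein-like 4-manifolds
\\[2mm]
{\bf 2020 MS Classification:} 53C25; 53C28; 53B20; 32L25
\end{abstract}

\section{Introduction}

A.~Gray \cite{Gr} split the covariant derivative of the Ricci tensor $\rho$ into three irreducible parts. If only one part is allowed to be non-zero, one obtains the class $\cal A$ of metrics with Killing Ricci tensor, $(\nabla_X\rho)(X,X)=0$, the class $\cal B$ of metrics with harmonic curvature, or a third class $\cal Q$ (see \cite[Ch.~16]{Bes}). If two parts are allowed, one obtains the metrics of constant scalar curvature $s$ (the class ${\cal A}\oplus{\cal B}$), those with harmonic Weyl tensor (${\cal B}\oplus{\cal Q}$), or the {\it Gray metrics} (${\cal A}\oplus{\cal Q}$). In dimension four the Gray metrics are given by
\begin{equation}\label{gray}
(\nabla_X\rho)(X,X)=\tfrac13X(s)\,g(X,X).
\end{equation}
Equivalently, the trace-free Ricci tensor $b$ is a conformal Killing tensor.

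S.~Ivanov and I.~Petrova \cite{IP} took up the local description of self-dual Einstein-like $4$-manifolds. They listed the conformally flat metrics of class $\cal Q$. This settles the non-Einstein self-dual case in that class, because a self-dual metric with harmonic Weyl tensor is Einstein or conformally flat by results of Bourguignon and Derdzi\'nski \cite[16.29]{Bes}.

That argument does not apply to $\cal A$ or to ${\cal A}\oplus{\cal Q}$, and these two classes are our subject. The closest earlier work assumes a special form of the Ricci tensor. Apostolov, Calderbank and Gauduchon \cite{ACG} treated the K\"ahler Gray surfaces, and Jelonek \cite{J1,J2} studied metrics with two Ricci eigenvalues or with Hermitian Ricci tensor. We make no such assumption. Manifolds are connected and oriented, and self-dual means $W^-=0$.

\begin{thm}\label{t1}
A self-dual $4$-manifold with Killing Ricci tensor has parallel Ricci tensor. Hence it is Einstein, or it is locally the product of a line and a $3$-dimensional space form, or of two surfaces of opposite constant curvatures.
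\end{thm}

\begin{cor}
A self-dual $4$-manifold in any one of the classes $\cal A$, $\cal B$, $\cal Q$ is locally (almost everywhere) Einstein or conformally flat.
\end{cor}

Gray metrics are much more plentiful. Let $Z$ be the twistor space of a self-dual manifold $(M,g_0)$, let $K$ be its canonical bundle, and put
$$ {\cal H}=H^0(Z,S^2\Omega^1_Z\otimes K^{-1}). $$
On a twistor line $L$ the bundle $S^2\Omega^1_L\otimes K^{-1}$ is trivial, and $g_0$ trivializes it. Restricting $h\in{\cal H}$ to the twistor lines therefore gives a function $\sigma_h$ on $M$. By the rank of $h$ we mean its rank at a generic point of $Z$.

\begin{thm}\label{t2}
The linear map $h\mapsto\sigma_h$ is injective. A positive function $\sigma$ lies in its image if and only if $g=\sigma^{-1}g_0$ is a Gray metric. In that case

I) $h$ has rank one iff $g$ is Einstein;

II) $h$ has rank at most two iff the Ricci tensor of $g$ has everywhere an eigenvalue of multiplicity at least three;

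III) in the remaining case $\det h$ is a non-zero section of $K^{-1}$.
\end{thm}

\begin{thm}\label{t3}
A self-dual Gray metric of rank two is conformally flat, or is given near each point where $b\ne0$ by
\begin{equation}\label{gh}
g=Vk+V^{-1}(dt+\omega)^2,\qquad d\omega=*_k\,dV,
\end{equation}
where $k$ is a $3$-dimensional metric of non-zero constant curvature and $V$ is a positive $k$-harmonic function. Conversely, every metric (\ref{gh}) is, for one of the two orientations, a self-dual Gray metric of rank two.
\end{thm}

We write $\chi$ and $\tau$ for the Euler characteristic and the signature. Poon's metrics \cite{P1} form a one-parameter family of self-dual conformal structures on $\CP^2\#\CP^2$.

\begin{thm}\label{t4}
Let $(M,g)$ be a compact self-dual Gray manifold which is not Einstein.

a) Either $g$ is conformally flat, or $H^0(Z,K^{-1})\neq0$ and the Yamabe constant of $g$ is non-negative.

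b) If $2\chi>3\tau$, then $(M,g)$ is conformal to the round $S^4$, to the Fubini--Study $\CP^2$, or to one of Poon's metrics.

Conversely, every conformal class named in b) contains non-Einstein Gray metrics.
\end{thm}

\noindent{\bf Remarks.}
{\bf 1.} The rank one case of Theorem \ref{t2} is the correspondence of Penrose \cite{Pe} and Ward \cite{Wa}, in which $h$ is the square of a twisted $1$-form. The linear equation for $\sigma$ that appears in the proof is a standard conformally invariant one, the first BGG equation on densities of weight two (cf.~\cite{CSS}).

{\bf 2.} A conformally flat Gray metric is of class $\cal Q$, so it occurs in the list of \cite{IP}. The ansatz (\ref{gh}) with $k$ hyperbolic is that of LeBrun \cite{Le}.

{\bf 3.} By Hitchin's theorem \cite{Hi}, the only compact self-dual Einstein manifolds with $s>0$ are $S^4$ and $\CP^2$. Theorem \ref{t4} shows that Poon's metrics join this list when the Einstein equation is relaxed to (\ref{gray}).

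{\bf 4.} Two questions are left open. In rank three, Theorem \ref{t2} gives a holomorphic description but not a list of metrics. Also, we do not know whether a compact self-dual Gray manifold with $2\chi\le3\tau$ must be Einstein or conformally flat. Section 6 does exclude LeBrun's conformal classes on $n\CP^2$ for every $n\geq3$.

\section{Preliminaries}

We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Let $E_0,\dots,E_3$ be an oriented orthonormal basis of eigenvectors of $b$, with eigenvalues $\lambda_i$. Latin indices run from $0$ to $3$ and Greek ones from $1$ to $3$. The symbol $\mathfrak S$ denotes the cyclic sum over $1,2,3$. Set $\beta_\alpha=\frac12(\lambda_0+\lambda_\alpha)$, so that
$$\lambda_0=\beta_1+\beta_2+\beta_3,\qquad \lambda_1=\beta_1-\beta_2-\beta_3,\quad\mbox{etc.}$$
Let $K_{ij}$ be the sectional curvature of $E_i\wedge E_j$ and $w_{ij}$ its Weyl part. Then $w_{01}=w_{23}=:w_1$ and cyclically, $w_1+w_2+w_3=0$, and
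\begin{equation}\label{K}
K_{01}=w_1+\beta_1+\frac s{12},\qquad K_{23}=w_1-\beta_1+\frac s{12},\quad\mbox{etc.}
\end{equation}
We write $\rho_{kij}=(\nabla_{E_k}\rho)(E_i,E_j)$ and $\rho_{lkij}=(\nabla^2_{E_l,E_k}\rho)(E_i,E_j)$, and similarly for other symmetric tensors.

If $W^-=0$, then $\delta W^-=0$ and the Bach tensor vanishes \cite{Bes}. For constant $s$ these two facts give
\begin{equation}\label{cot}
\rho_{01j}-\rho_{10j}=\rho_{23j}-\rho_{32j}\quad\mbox{and cyclically},
\end{equation}
\begin{equation}\label{bach}
\sum_k(\rho_{kkii}-\rho_{kiki})+\sum_{k\neq i}w_{ki}\lambda_k=0 .
\end{equation}

We recall the twistor space \cite{AHS}. Locally $TM\otimes\mathbb C=S^+\otimes S^-$, with coframe $e^{AA'}$. Primed indices refer to $S^-$, and repeated spinor indices are summed. Let $Y$ be the bundle of non-zero spinors $\pi_{A'}$, so that $Z=Y/\mathbb C^*$. On $Y$ put
$$ e^A=e^{AA'}\pi_{A'},\qquad \theta=\pi^{A'}\nabla\pi_{A'} .$$
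Since $W^-=0$, the forms $e^A$ and $\nabla\pi_{A'}$ span the $(1,0)$-forms of a complex structure. The forms $\theta,e^0,e^1$ span the pull-back of $\Omega^1_Z$ and are holomorphic along the fibres of $Y\to M$. The horizontal $(0,1)$-vectors are spanned by $D_C=\pi^{C'}\nabla_{CC'}$.

Write $\bar\partial_C$ for the $\bar\partial$-derivative along $D_C$, taken covariantly in the unprimed indices. The structure equations give
\begin{equation}\label{str}
\bar\partial_Ce^A=-\delta^A_C\,\theta,\qquad \bar\partial_C\theta=\Phi_{CB}\,e^B ,
\end{equation}
where $\Phi_{AB}$ is a fixed non-zero multiple of $b_{AA'BB'}\pi^{A'}\pi^{B'}$. Indeed, the first formula expresses the vanishing of the torsion. In $d\theta$ the term with $W^-$ is absent, and the term with $s$ is a multiple of $e^0\wedge e^1$, which $D_C$ annihilates. By (\ref{str}) the form $\nu=\theta\wedge e^0\wedge e^1$ is holomorphic. It is homogeneous of degree four.

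Finally, $F=K^{-1/2}$ is the line bundle whose sections are the holomorphic functions of degree two on $Y$. The word ``real'' refers to the antipodal map of the twistor lines.

\section{Proof of Theorem \ref{t1}}

The scalar curvature is constant, since $\rho$ is Killing. It is enough to prove $\nabla\rho=0$ on a dense set. So we work on small open sets on which the frame $E_i$ is smooth and each of the finitely many functions considered below vanishes either nowhere or identically.

The Killing equation gives
\begin{equation}\label{kil}
\rho_{kkk}=0,\qquad \rho_{iki}=-\tfrac12\rho_{kii},\qquad \mathfrak S\,\rho_{123}=0 .
\end{equation}
By (\ref{cot}) with $j=1$ we have $\rho_{231}-\rho_{312}=\frac32\rho_{011}$, and cyclically. Hence
\begin{equation}\label{mix}
\rho_{123}=\tfrac12(\rho_{033}-\rho_{022}),
\end{equation}
and the same holds after any even permutation of $0,1,2,3$. Now $\rho_{kii}=E_k(\lambda_i)$. So $\nabla\rho=0$ as soon as the $\lambda_i$ are constant.

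From the Killing equation and the Ricci identity we get
\begin{equation}\label{ric}
\rho_{kkii}-\rho_{iikk}=-2(\rho_{kiki}-\rho_{ikki})=2K_{ki}(\lambda_k-\lambda_i).
\end{equation}
Sum over $k$ and use $\sum_k\rho_{iikk}=0$. Then (\ref{bach}) becomes
$$3\sum_{k\ne i}K_{ki}(\lambda_i-\lambda_k)=\sum_{k\ne i}w_{ki}\lambda_k .$$
For $i=0$ this reads $\mathfrak S(8w_1\beta_1-12\beta_2\beta_3-s\beta_1)=0$. The other values of $i$ change the signs of two of the three summands. Therefore
\begin{equation}\label{alg}
8w_1\beta_1=12\beta_2\beta_3+s\beta_1\quad\mbox{and cyclically}.
\end{equation}

\noindent{\bf The case A: $\beta_1\beta_2\beta_3=0$.} By (\ref{alg}) two of the $\beta_\alpha$ vanish. Every $\lambda_k$ is then equal to $\pm\beta$ for one function $\beta$. Since $E_k(\lambda_k)=0$ for all $k$, this function is constant.

\medskip\noindent{\bf The case B: $\beta_1\beta_2\beta_3\ne0$.} Let $\kappa=\pm1$ be the sign of this product. Put
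$$n_\alpha=|\beta_1\beta_2\beta_3|^{1/2}/\beta_\alpha,\qquad x_\alpha=n_\alpha^2>0,\qquad x=x_1+x_2+x_3 .$$
Then $\beta_1=\kappa n_2n_3$, etc. From (\ref{alg}) and $\sum w_\alpha=0$ we obtain $s=-4\kappa x$, so $x$ is constant. By (\ref{K}),
\begin{equation}\label{Kn}
K_{01}=\kappa\left(\tfrac32x_1-\tfrac56x+n_2n_3\right),\qquad
K_{23}=\kappa\left(\tfrac32x_1-\tfrac56x-n_2n_3\right).
\end{equation}
If $x_1=x_2=x_3$, the $\lambda_i$ are constant and we are done. We assume that this is not so and derive a contradiction.

Define a symmetric tensor $U$ by $UE_k=m_kE_k$, where
$$m_0=n_1+n_2+n_3,\qquad m_1=n_1-n_2-n_3,\quad\mbox{etc.}$$
Then
\begin{equation}\label{U}
U^2=2\kappa b+xg,\qquad {\rm tr}\,U=0,\qquad m_i+m_j\neq0\quad(i\ne j).
\end{equation}
In particular $(m_i+m_j)U_{kij}=2\kappa\rho_{kij}$, and $E_k(m_k)=0$. The vector $(E_0m_1,E_0m_2,E_0m_3)$ is orthogonal to $(1,1,1)$ and to $(m_1,m_2,m_3)$. These two vectors are independent, because the $x_\alpha$ are not all equal. Together with (\ref{kil}) and (\ref{mix}), this yields a function $N_0$ such that, cyclically in $1,2,3$,
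\begin{equation}\label{dU}
\begin{gathered}
U_{011}=N_0(m_2-m_3),\qquad U_{101}=-N_0\frac{m_1(m_2-m_3)}{m_0+m_1},\\
U_{123}=N_0\frac{m_1(m_2+m_3)-2m_2m_3}{m_2+m_3}.
\end{gathered}
\end{equation}
Even permutations of $0,1,2,3$ express all other non-zero components of $\nabla U$ through three more functions $N_1,N_2,N_3$.

We shall differentiate ${\rm tr}\,U=0$ twice and choose a combination in which the $N_k$ cancel. Let $c_2,c_3,c_4$ be the elementary symmetric functions of $m_0,\dots,m_3$ of the indicated degrees. For $c_4\neq0$ set
$$T_k=m_k^2+c_2-\frac{c_3}{2m_k}.$$

\begin{lem}\label{l1}
If $c_4\ne0$ and the $U_{kij}$ have the form (\ref{dU}), then
$$\sum_{k,i,j}\frac{T_k}{m_i}\,U_{kij}^2=0 .$$
\end{lem}
{\it Proof of the Lemma.} For arbitrary weights $t_k$ in place of $T_k$, the sum is a linear combination of $N_0^2,\dots,N_3^2$. By symmetry it suffices to consider the coefficient $C(t)$ of $N_0^2$, which is
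$$t_0\,\mathfrak S\frac{(m_2-m_3)^2}{m_1}+\mathfrak S\,t_1\left[\frac{m_1(m_2-m_3)^2}{m_0(m_0+m_1)}+\frac{(m_1(m_2+m_3)-2m_2m_3)^2}{m_2m_3(m_2+m_3)}\right].$$
Put $a=m_0$, $p=\mathfrak S\,m_2m_3$ and $q=m_1m_2m_3$. Substituting $m_2+m_3=-a-m_1$ and $m_2m_3=p+am_1+m_1^2$, we find
$$C(t)=t_0\Big((a^2-4p)\frac pq-3a\Big)+\sum_\alpha t_\alpha\Big(\Big(\frac pq-\frac3a\Big)m_\alpha^2-8m_\alpha-\frac{4p}a\Big).$$
We have $c_2=p-a^2$, $c_3=ap+q$ and $c_4=aq$. Newton's formulae for the power sums of $m_1,m_2,m_3$ give
$$c_4C(1)=2c_3(a^2-3p),\qquad c_4C(m^{-1})=-8(p^2+3aq),$$
$$c_4C(m^2)=c_3(2a^4-8a^2p+2p^2-12aq).$$
Hence $C(T)=C(m^2)+c_2C(1)-\frac12c_3C(m^{-1})=0$. \QED

Put $H_{ki}=\kappa\rho_{kkii}$. By (\ref{U}), (\ref{ric}), the Killing equation and the constancy of $s$,
\begin{equation}\label{H}
\begin{gathered}
H_{ki}=m_iU_{kkii}+\sum_jU_{kij}^2,\qquad H_{kk}=0,\qquad\sum_iH_{ki}=0,\\
H_{ki}-H_{ik}=K_{ki}(m_k^2-m_i^2).
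\end{gathered}
\end{equation}
For $k\neq i$ let $A_{ki}=c_4(T_k/m_i+m_k)$. Using $\sum m_i=0$ one finds
$$A_{01}=\tfrac12m_2m_3(m_0-m_1)(m_0m_1+m_2m_3),$$
and similarly for the other pairs. So $A_{ki}$ is a polynomial in the $m_j$, and $A_{ik}=-A_{ki}$. Since $\sum_iU_{kkii}=0$, formulae (\ref{H}) give
\begin{equation}\label{key}
\sum_{k<i}A_{ki}K_{ki}(m_k^2-m_i^2)=\sum_{k\ne i}A_{ki}H_{ki}
=\sum_{k\ne i}\frac{c_4T_k}{m_i}\sum_jU_{kij}^2-\sum_kc_4T_kU_{kkkk}.
\end{equation}
The coefficients on the right are polynomials, and (\ref{key}) holds also when $c_4=0$. Furthermore,
$$U_{kkkk}=-m_k\sum_{j\ne k}\frac{U_{jkk}^2}{(m_j+m_k)^2}.$$
For $m_k\ne0$ this is the equation $H_{kk}=0$. If $m_k\equiv0$, then $U_{jkk}=U_{kkj}=0$ identically for all $j$, and both sides vanish.

The right side of (\ref{key}) is thus a continuous function of the $m_i$ and $N_i$ on the set where all $m_i+m_j\ne0$, $i\neq j$. By Lemma \ref{l1} it vanishes for $c_4\ne0$, and hence always.

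It remains to evaluate the left side. We have $m_0m_1=x_1-(n_2+n_3)^2$ and $m_2m_3=x_1-(n_2-n_3)^2$. By (\ref{Kn}), the pairs $01$ and $23$ together contribute
$$8\kappa n_1n_2n_3\,(x_1-x_2-x_3)\left[\tfrac83x_1^2-\tfrac43x_1(x_2+x_3)-2(x_2-x_3)^2\right].$$
Taking the cyclic sum, we arrive at
$$\tfrac{160}3\,\kappa\,n_1n_2n_3\;\mathfrak S\,x_1(x_1-x_2)(x_1-x_3)=0 .$$
This is the equality case of Schur's inequality. If $x_1\ge x_2\ge x_3>0$, the cyclic sum equals
$$(x_1-x_2)^2(x_1+x_2-x_3)+x_3(x_1-x_3)(x_2-x_3),$$
which vanishes only for $x_1=x_2=x_3$. This contradiction proves $\nabla\rho=0$.

If $g$ is not Einstein, it is now locally a product of Einstein metrics of lower dimension. Such a product has orientation reversing local isometries, so $W^+=0$ as well. This leaves the products in the statement. \QED

\section{Proof of Theorem \ref{t2}}

Fix a metric $g$ in the conformal class. Using $\nu$, we regard $h\in\cal H$ as a holomorphic quadratic form on $Y$, homogeneous of degree four:
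$$h=\sigma\,\theta^2+2u_A\,\theta e^A+v_{AB}\,e^Ae^B .$$
Holomorphy along the fibres means that $\sigma$, $u_A$, $v_{AB}$ are polynomials in $\pi$ of degrees $0,1,2$. The function $\sigma$ is $\sigma_h$, computed with respect to $g$. If $g$ is multiplied by a positive function, then $\nu$, and hence $\sigma$, is multiplied by the same function.

By (\ref{str}), the equation $\bar\partial_Ch=0$ is equivalent to
\begin{equation}\label{hol}
2u_C=D_C\sigma,\qquad v_{CB}=\sigma\Phi_{CB}+D_Cu_B,\qquad D_Cv_{AB}+2u_{(A}\Phi_{B)C}=0 .
\end{equation}
The first two equations show that $\sigma$ determines $h$.

By the scaling rule it remains to decide when $\sigma=1$ is a solution. In that case
$$h=\theta^2+\Phi_{AB}\,e^Ae^B,$$
and (\ref{hol}) reduces to $D_C\Phi_{AB}=0$. The spinor $D_C\Phi_{AB}$ has two irreducible parts. The part in $S^+\otimes S^3S^-$ is a multiple of $\delta W^-$ by the second Bianchi identity, so it vanishes. The part in $S^3S^+\otimes S^3S^-$ is the trace-free symmetrization of $\nabla b$. Its vanishing is (\ref{gray}).

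The rank of $h$ at $\pi$ is $1+{\rm rank}\,\Phi_{AB}(\pi)$, which gives I). Regarded as a map $\Lambda^-\to\Lambda^+$, the tensor $b$ is a constant multiple of ${\rm diag}(\beta_1,\beta_2,\beta_3)$ in suitable orthonormal bases. Therefore $\det\Phi_{AB}(\pi)$ is a constant multiple of $\sum\beta_\alpha^2z_\alpha^2$, where $z=\pi\otimes\pi$ runs over the cone $\sum z_\alpha^2=0$. It vanishes for all $\pi$ iff $\beta_1^2=\beta_2^2=\beta_3^2$, that is, iff three of the $\lambda_i$ coincide. This gives II). Finally, $\det h$ is a section of $K^2\otimes K^{-3}$, which gives III). \QED

A self-dual conformal structure is real analytic \cite{AHS}. Since $h$ is holomorphic, every self-dual Gray metric is therefore real analytic.

\section{Proof of Theorem \ref{t3}}

We identify vectors and $1$-forms by means of $g$.

\begin{lem}\label{l2}
Let $g$ be a self-dual Gray metric of rank two. On the universal cover there is a vector field $\xi\not\equiv0$, unique up to sign, with
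$$b=\varepsilon\left(\xi\otimes\xi-\tfrac14|\xi|^2g\right),\qquad\varepsilon=\pm1 .$$
One of the following holds:

i) $\nabla\xi=fg$ for a function $f$, and $g$ is conformally flat;

ii) $\xi$ is a Killing field, $\rho(\xi,\cdot)=0$, and $d\xi\not\equiv0$ is self-dual.
\end{lem}
{\it Proof of the Lemma.} Near a point where $b\ne0$ such a field exists by Theorem \ref{t2}. There $\Phi_{AB}$ is a constant multiple of $\xi_A\xi_B$, where $\xi_A=\xi_{AA'}\pi^{A'}\neq0$. So $D_C\Phi_{AB}=0$ is equivalent to $D_C\xi_A=0$, that is, to
\begin{equation}\label{xi}
\nabla\xi=fg+\tfrac12d\xi,\qquad d\xi\in\Lambda^+ .
\end{equation}
A local conformal field on a simply connected analytic manifold extends globally \cite{Am}. The formula for $b$ and (\ref{xi}) then hold everywhere by analyticity.

The form $d\xi$ is closed and self-dual, hence coclosed. The contracted Ricci identity gives $\rho(\xi,\cdot)=-3\,df$. Since $\xi$ is a Ricci eigenvector, $df=a\xi$ where $\xi\ne0$. Differentiating, we get $a\,\xi\wedge d\xi=0$.

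Suppose $d\xi\equiv0$. Then $R(X,X')\xi=0$ for $X,X'\perp\xi$, so the reflection in $\xi^\perp$ preserves $R$. Thus $|W^+|=|W^-|=0$, and i) holds.

Otherwise $\xi\wedge d\xi\neq0$ on a dense set, because a non-zero self-dual form is non-degenerate. Hence $f$ is constant, $\rho(\xi,\cdot)=0$, and
$$\rho=\varepsilon(\xi\otimes\xi-|\xi|^2g).$$
The homothetic field $\xi$ preserves $\rho$, while the Lie derivative of the right side is $4f\rho$. So $f=0$, and ii) holds. \QED

In case ii) write $\xi=\partial_t$, $V=|\xi|^{-2}$ and $g=Vk+V^{-1}(dt+\omega)^2$. Self-duality of $d\xi$ means $d\omega=*_kdV$ for a suitable orientation of $k$. For any metric of this form, $\rho$ is the pull-back of the Ricci tensor of $k$. This is the Gibbons--Hawking computation, in which the curvature of $k$ enters only through that term. Hence $k$ has Ricci tensor $-\varepsilon k$, and so it has non-zero constant curvature.

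Conversely, let $g$ be given by (\ref{gh}), with $k$ of curvature $c\neq0$. Put $\xi=\partial_t$ and orient so that $d\xi$ is self-dual. Then $\rho=2c(|\xi|^2g-\xi\otimes\xi)$, which implies $R(X,\xi)=W(X,\xi)$ for all $X$. The Killing identity $\nabla_X\nabla\xi=R(X,\xi)$ shows that this $2$-form is self-dual. Thus $W^-(X,\xi)=0$ for all $X$, and so $W^-=0$. Finally (\ref{xi}) holds, so $g$ is a Gray metric of rank two. \QED

\section{Proof of Theorem \ref{t4}}

Let $h\in{\cal H}$ correspond to $g$. We begin with an obstruction.

\begin{lem}\label{l3}
Let $S\in|F|$ be a smooth surface, and let $\varphi:S\to\CP^1$ be a holomorphic map with connected fibres. If a twistor line is a regular fibre of $\varphi$, then $\varphi$ has at most four critical values.
\end{lem}
{\it Proof of the Lemma.} By adjunction $K_S=F^{-1}|_S$. So the restriction of $h$ to $TS$ is a section $T$ of $S^2\Omega^1_S\otimes K_S^{-2}\cong S^2TS$. The section $T(d\varphi,d\varphi)$ of $\varphi^*{\cal O}(4)$ is the pull-back of a binary quartic, which vanishes at every critical value. Along the twistor line it is a non-zero multiple of the value of $h$ on the tangent of that line. This value is not zero, since $\sigma_h>0$. \QED

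\noindent{\bf The case of rank two.} The functions $|\xi|^2$ and $|\nabla\xi|^2$ of Lemma \ref{l2} descend to $M$. In case ii) the Bochner formula gives $\int_M|\nabla\xi|^2=0$, which is impossible. So i) holds and $g$ is conformally flat.

If $2\chi>3\tau=0$, then $\xi$ has a zero. On the universal cover $\xi$ is the gradient of a non-constant function whose Hessian is a multiple of $g$. By Tashiro's theorem \cite{Ta} such a function on a complete manifold has at most two critical points. The deck group acts freely on them, so the universal cover is compact. By Kuiper's theorem it is conformal to $S^4$. Since $M$ is oriented, $M=S^4$.

\medskip\noindent{\bf The case of rank three.} Now $H^0(Z,K^{-1})\ne0$. Gauduchon's vanishing theorem \cite{Ga} says that this space is zero when the Yamabe constant is negative. This proves a).

Assume $2\chi>3\tau$. Every metric in the conformal class satisfies
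$$4\pi^2(2\chi-3\tau)=\int_M\Big(\frac{s^2}{24}-\frac{|b|^2}2\Big).$$
So the class contains no scalar-flat metric, and its Yamabe constant is positive. By \cite{CGY}, positivity of the Yamabe constant and of this integral gives a conformal metric with positive Ricci curvature. Hence $\pi_1(M)$ is finite.

The Weitzenb\"ock formula gives $b_2^-=0$ for $M$ and for its universal cover. Both therefore have $\chi-\tau=2$. Since $\chi-\tau$ is multiplicative under coverings, $M$ is simply connected, and $2\chi-3\tau=4-\tau$. Thus $\tau\le3$.

If $\tau=0$, then $W=0$ and $M$ is conformal to $S^4$. If $\tau=1$ or $2$, Poon's classification \cite{P1} of simply connected self-dual manifolds of positive scalar curvature gives the Fubini--Study class or one of his metrics.

We now exclude $\tau=3$. By \cite{P2,KK}, either $|F|$ has no base points and defines a map $Z\to\CP^3$ of degree $F^3=2$, or the conformal class is one of LeBrun's.

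In the first case no divisor $D$ is contracted. Indeed, $D+\bar D$ is numerically a positive multiple of $F$, so $F^2\cdot D>0$. Hence only finitely many curves are contracted, and a general real $S\in|F|$ is a smooth del Pezzo surface of degree two. It contains a twistor line $L$, since otherwise it would be a connected unbranched double cover of $M$. By adjunction $L^2=0$ on $S$. So $|L|$ is a conic pencil with $8-K_S^2=6$ singular fibres. This contradicts Lemma \ref{l3}.

In the second case we may allow any $\tau=n\ge3$. The system $|F|$ maps $Z$ meromorphically onto a smooth quadric, and makes it a conic bundle whose discriminant consists of $n$ distinct plane sections. The fibres over the $2$-sphere of real points of the quadric are twistor lines \cite{Le}. Take a general real plane section $\Gamma$ having real points. The corresponding $S\in|F|$ is real and irreducible, hence smooth \cite{PP}. The map $S\to\Gamma$ has disjoint twistor lines among its fibres, so it is holomorphic. It has $2n>4$ reducible fibres, again contradicting Lemma \ref{l3}. This proves b).

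\medskip\noindent{\bf Existence.} Let $g_0$ be the round metric of $S^4\subset\mathbb R^5$ and $y$ a coordinate function. The metrics $g_0$ and $(2+y)^{-2}g_0$ are Einstein. By the linearity in Theorem \ref{t2}, $(1+(2+y)^2)^{-1}g_0$ is a Gray metric. It is not Einstein, because $1+(2+y)^2$ is not the square of an affine function on $S^4$.

For $\CP^2$ the twistor space is $\{x\cdot y=0\}\subset\CP^2\times\CP^2$, with $K^{-1}={\cal O}(2,2)$. The twistor line over $[z]$ is given by $\bar z\cdot x=0$, $y\cdot z=0$. For a positive Hermitian matrix $a$ put
$$h=\sum a_{ij}(x\times dx)_i(y\times dy)_j\in{\cal H}.$$
On the twistor line, $x\times dx$ and $y\times dy$ are nowhere zero multiples of $\bar z$ and $z$. By unitary invariance, $\sigma_h$ is a non-zero constant multiple of $\sum a_{ij}\bar z_iz_j/|z|^2$. Thus
$$\frac{|z|^2}{\sum a_{ij}\bar z_iz_j}\;g_{FS}$$
is a Gray metric. By Obata's theorem it is Einstein only if $a$ is scalar.

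For Poon's metrics, $|F|$ has no base points and makes $Z$ a small resolution of an intersection of two real quadrics in $\CP^5$. Its singular points are two conjugate pairs of nodes (\cite{P1}, see also \cite[Prop.~5.1]{HV}). This intersection has no real point, because $Z$ has none. Two real quadratic forms in at least three variables without a common non-trivial real zero have a definite linear combination \cite{Ca}. So $H^0(Z,F)$ has a real basis $f_1,\dots,f_6$ with $\sum f_i^2=0$. On $Y$ put
$$h=\sum_{i=1}^6 df_i^{\,2}.$$
This form is holomorphic of degree four. Its contraction with the Euler field is $d(\sum f_i^2)=0$, so $h\in\cal H$.

On the fibre over a point of $M$ we have $f_i=\langle\omega_i,z\rangle$, where $\omega_i\in\Lambda^-$ is real and $z=\pi\otimes\pi$. The quadratic form $\sum\omega_i\otimes\omega_i$ vanishes on the null cone. It is therefore $\frac13\sum|\omega_i|^2$ times the metric of $\Lambda^-$. On the fibre, $\langle dz,dz\rangle$ is a fixed non-zero multiple of $\theta^2$. Hence $\sigma_h$ is a non-zero constant multiple of $\sum|\omega_i|^2$, which is positive because $|F|$ has no base points.

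By Theorem \ref{t2}, $(\sum|\omega_i|^2)^{-1}g_0$ is a Gray metric in Poon's conformal class $[g_0]$. The class has positive Yamabe constant, so by Hitchin's theorem \cite{Hi} this metric is not Einstein. \QED

\end{document}
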